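# Avoidance Coupling with the Fewest Vacancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many random walks, moving in turn on the complete graph on $n$ vertices, can be coupled so that no two ever meet. With or without loops, the answer is $n-(1+o(1))\log n$. The upper bound is due to Bates and Sauermann; we construct the matching couplings.

## 1 Introduction

Independent random walks on a complete graph soon run into each other, but a coupling can keep them apart forever without changing the law of any one of them. Angel, Holroyd, Martin, Wilson and Winkler [1] called this an avoidance coupling. They asked how many walkers, moving one at a time in a fixed cyclic order, can be accommodated on the complete graph $K_n$ or its looped version $K_n^*$. If the walkers are transmitters hopping among $n$ frequencies, as in [6], the question is how many frequencies must be wasted.

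The constructions of [1] give $(n-1)/2$ walkers when $n-1$ is a power of two, and $n/4$ walkers on $K_n^*$ for every $n$. Feldheim [6] extended the second bound to $K_n$. In the other direction, [1] asks whether there is an upper bound $cn$ with $c<1$. Bates and Sauermann [3] proved the upper bound $\lceil n-\log n\rceil$, and expected that it was not optimal. For other graphs, see [2, 7].

We show that their bound is the truth, including the constant in front of the logarithm. The largest avoidance coupling on $K_n$ or $K_n^*$ has
$$n-(1+o(1))\log n$$
walkers (Theorem 6.1). This also settles, to the same precision, the 1-avoidance problem of [1]. Our couplings are not Markovian.

The logarithm arises as follows. Before a vertex can be revisited by the same walker, it must stand empty for a round. If the revisit comes after $d$ rounds, one empty round can serve about $d$ consecutive walkers. Each round contains about one return of each length $d\ll n$, so about $\sum_d 1/d$ vertices must be empty.

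Our construction pays this price and little else. Section 3 gives each walker exactly the right pattern of returns over times up to $\varepsilon n$. Section 4 shuffles the vertices slowly, which erases all longer memory but leaves a few moves undefined. Section 5 fills in those moves so that every walk is exact.

## 2 Preliminaries

Logarithms are natural. A **site** is a pair $(i,t)$, standing for the move of walker $i\in[k]$ in round $t$. An **array** assigns to each site a letter from a finite alphabet, or possibly a blank. It is **avoiding** if no letter occurs twice among any $k+1$ consecutive moves. Equivalently, the letters in each round are distinct, and a letter used at $(i,t-1)$ and at $(i',t)$ has $i'>i$. An avoidance coupling on $K_n$ is a random avoiding array on $[n]$, without blanks, in which each walker's word is a simple random walk.

A random word $X$ on $[n]$, with $X_t\ne X_{t-1}$ always, is **$W$-faithful** if the following holds for every $t$. Condition on all $X_s$ with $s\le t-5n^2$, and on which pairs of times before $t$, at distance at most $W$, carry equal letters. Then $X_t=X_s$ with probability $1/(n-1)$, for each $s\in[t-W,t-2]$ with $X_s\neq X_{t-1}$.

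We use three facts about the symmetric group on $m$ points, for large $m$.

* **(F1)** If $g$ has at most $f$ fixed points, where $1\le f\le m$, then every irreducible character satisfies $|\chi(g)|\le\chi(1)^{1-\log(m/f)/(32\log m)}$ [10, Theorem 1].
* **(F2)** For fixed $s>0$, we have $\sum_\chi\chi(1)^{-s}=2+O(m^{-s})$ [9].
* **(F3)** A product of $2\lceil m\log m\rceil$ independent random transpositions takes each value with probability at most $2/m!$. This follows from the $\ell^2$ estimate of [5] at half that number of steps.

Here and below, a random transposition exchanges two independent uniform points, which may coincide.

We also use **systematic sampling**. Given $f_1,\dots,f_k\in[0,1]$, there is a random set of size at most $\lceil\sum f_i\rceil$ that contains each $i$ with probability $f_i$. To get it, lay intervals of lengths $f_i$ end to end and select those that meet a uniformly shifted copy of $\mathbb Z$.

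## 3 Short returns

**Theorem 3.1.** *For every small $\delta>0$ there is $\varepsilon>0$ such that, for all large $n$, there is an avoiding array on $[n]$, without blanks, with at least $n-(1+1001\delta)\log n$ walkers, each of whose words is $\lfloor\varepsilon n\rfloor$-faithful.*

In this section $\varepsilon$ is small in terms of $\delta$, and constants in $O(\cdot)$ may depend on $\delta$ but not on $\varepsilon$. Put $W=\lfloor\varepsilon n\rfloor$ and $Q=\lfloor\delta\log n\rfloor$. Let $k=Q\ell$ be the largest multiple of $Q$ with $n-k\ge(1+1000\delta)\log n$. Divide the walkers into $Q$ **sections** of $\ell$ consecutive walkers. The site $(i,t)$ lies on **diagonal** $t-i$. By default a letter travels along a diagonal, which wastes nothing.

Returns are made by jumps. A **jump** consists of a section, two diagonals $c-d$ and $c$ with $2\le d\le W$, and an interval $[i_0,i_1]$ of $d-1$ integers that meets the section. It has **length** $d$, **target** $c$ and **date** $c+i_0-1$. It **acts** on the walkers of its section that lie in $[i_0,i_1]$, and the first and last of these are its **ends**. Its **rate** is
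$$\frac1{d-1}\log\frac{n-d+1}{n-d}.$$

Given a collection of jumps acting on walker $i$, let $\xi_t$ be the least length of those with target $t-i$, if there are any. Join $(i,t)$ back to $(i,t-\xi_t)$, unless an earlier site has already been joined back to that site. The resulting classes of sites are **clusters**. If the jumps form a Poisson process with the above rates, then the $\xi_t$ are independent and $\mathbb P(\xi_t=d)=1/(n-1)$ for $2\le d\le W$. Our goal is an array with the following property.

> **(∗)** Two sites of one walker, at most $W$ rounds apart, carry the same letter if and only if they are in the same cluster.

The jumps with a given section and date have total rate $\mu=O(1)$, where $Q\mu\le(1+O(\varepsilon))\log n$. We stratify their numbers. Split the sections into $\lceil1/\delta\rceil$ nearly equal groups of consecutive sections. Independently for each date and each group, of $g$ sections say, assign the intervals $((j-1)/g,j/g]$ to the sections by a uniform bijection. Each section draws a uniform point of its interval and takes that quantile of the Poisson$(\mu)$ law as its number of jumps. The jumps themselves are then drawn independently, in proportion to their rates.

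Each section, viewed alone, receives a Poisson process. The total for one group and date is at most $g\mu$ plus the largest count in the group. Finally, a uniform permutation is negatively associated [8]: the mean of a product of nonnegative increasing functions of distinct coordinates is at most the product of their means. Applied to factorial moments, this shows that the expected number of tuples of distinct jumps of prescribed types is at most the product of their rates. We call that product the **weight** of the tuple.

A jump is **regular** if

* its length is at most $n/\log^2n$;
* the interval $[i_0-2,i_1+2]$ lies in its section; and
* this interval is disjoint from the corresponding interval of every other jump of that section that shares a diagonal with it.

Let $\Gamma_i$ be the multigraph on the diagonals whose edges are the jumps acting on $i$. Define $\Gamma_i^+$ likewise from the jumps acting on $i-1$, $i$ or $i+1$. A site $(i,t)$ is **free** if $t-i$ is isolated in $\Gamma_i$.

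Suppose a nonempty set of irregular jumps forms a component of $\Gamma_i$ for all $i$ in a maximal interval $I$. These jumps divide their diagonals into clusters in the same way for every $i\in I$. For each such cluster $C$, the sites $(i,i+c)$ with $i\in I$ and $c\in C$ form a **strand**. The part of a strand on one diagonal is a **run**, and the first and last sites of a run are **breaks**. Since $|I|$ is less than the length of each jump involved, successive runs of a strand are separated by at least one round.

**Lemma 3.2.** *Sample the jumps as above for any given set of dates. With probability at least $1-n^{-10}$, the following hold for all $t$ in a given interval of $n^2$ rounds.*

*(a) For every $i$, the component of $t-i$ in $\Gamma_i^+$ has at most $\log^2n$ jumps.*

*(b) Each section has at most $\delta^2\log n$ jumps of date $t$.*

*(c) For each walker $i$, at most $\delta\log n$ jumps of its section have $i_0=i+1$ and date in $[t,t+W]$.*

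*(d) Consider either all sites in the $5\ell$ rounds starting at $t$, or the sites of one section in the $3W$ rounds starting at $t$. For each $j\ge1$, at most $O(\varepsilon2^{-j}n)+\sqrt n$ of them are breaks whose component has at least $j$ jumps.*

*(e) Round $t$ has at most $7\delta\log n$ breaks.*

*Proof.* It suffices to bound each individual failure probability by $n^{-15}$. Say that $i'$ is *near* $i$ if $|i-i'|\le1$. Call a walker *inner* if it is not among the first or last three of its section. The possible edges of $\Gamma_i^+$ at a given diagonal have the following rates.

* Their total rate is $O(\varepsilon)$. Those with a prescribed second diagonal have rate $O(1/n)$.
* Those with an end near $i$ have total rate $e_i$, where the sum of $e_i$ over a section is $O(1)$.
* If $i$ is inner then $e_i=O(\log n/n)$. If also the second diagonal is prescribed, at distance $d$, the rate is $O(1/(nd))$.

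A connected set of $m$ edges at a given diagonal can be grown along one of at most $4^m$ plane trees. Such sets therefore have total weight $O(\varepsilon)^m$, which gives (a). Parts (b) and (c) are tail bounds for Poisson variables of means $O(1)$ and $O(\varepsilon\log n)$.

A *witness* for $(i,t)$ is one of the following:

* a connected set of at least two edges of $\Gamma_i^+$ that meets $t-i$ and includes a jump with an end near $i$;
* an irregular jump on diagonal $t-i$ with an end at $i$, together with a second jump if one is needed to make it irregular.

Every break has a witness containing its component. By (a), we need only consider witnesses with at most $\log^2 n$ jumps. Summed over the sites of one section in one round, witnesses of the first kind with $m$ jumps have weight $O(\varepsilon)^{m-1}$. Those of the second kind have weight $O(\varepsilon)$, because the three ways of being irregular contribute
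$$\sum_{n/\log^2n<d\le W}O\Big(\frac{\ell+d}{nd}\Big)=O(\varepsilon),\qquad O\Big(\frac1{\log^2n}\Big),\qquad O(\mu)\cdot O\Big(\varepsilon+\frac1{\log n}\Big).$$

We must allow for witnesses that overlap. Fix at most $\log^4n$ *old* jumps, and call their diagonals and ends old. If a witness for $(i,t)$ contains old jumps, delete them; each remaining component meets an old diagonal. Keep the component meeting $t-i$, unless that diagonal is old. Keep also a component having an end near $i$, unless an old end is near $i$. Call what is kept the *remnant*; it may be empty.

The remnants for all sites together have weight at most $\log^{20}n$. Indeed, choose $i$ and at most two old roots, and grow the components. Unless $i$ is near an old end, one step has weight $e_i$. The round $t$ is then determined by choosing a diagonal that is old or in the remnant.

The nonempty remnants for the inner sites of a single round $t$ have weight at most $n^{-1/2}$. There are three cases.

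* If $t-i$ is old, there are $O(\log^4n)$ choices of $i$, and one step has weight $O(\log n/n)$.
* If $t-i$ is not old, the step reaching it has a prescribed second diagonal. This gains a factor $O(1/n)$ in the previous count, unless the same step supplies the end near $i$.
* If the same step does both, it has weight $O(1/(nd))$. When it starts from an old diagonal, summing over $i$ gives $O(\log n/n)$. Otherwise the preceding step has weight $O(1/n)$ for each intermediate diagonal, and summing over that diagonal and over $i$ again gives $O(\log n/n)$.

For (d), let $Z$ count the sites of the region that have a witness with at least $j$ jumps. Take $q=\lceil20\log n\rceil$ such sites in turn. For each, record its witness, or its remnant if the witness contains a jump already recorded. This gives
$$\mathbb EZ^q\le\big(O(\varepsilon2^{-j}n)+\log^{20}n\big)^q,$$
and Markov's inequality applies.

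For (e), at most $6Q$ walkers are not inner. Process the inner breaks of round $t$ in order, recording witnesses and remnants in the same way. Each processed break lies on a recorded diagonal, and different breaks lie on different diagonals. So if there are more than $\delta\log n$ inner breaks, we reach $\frac\delta2\log n$ recorded jumps; stop there.

Now multiply all rates by a large constant $z$. For $\varepsilon$ small in terms of $z$, the bound on remnants still holds. The whole witnesses are recorded in increasing order of $i$, so all possible records have total weight at most
$$e^{O(z^2\varepsilon)Q}\sum_{r\ge0}\big(n^{-1/2}\log n\big)^r\le n .$$
The failure probability is thus at most $n\,z^{-(\delta/2)\log n}$. Choose $z$ first, and then $\varepsilon$. ∎

We need these conclusions to hold always, and we cannot afford to bias any walker. So we hand the exceptional outcomes to one walker at a time. Divide the positive dates into **eras** of length $n^2$.

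**Lemma 3.3.** *One can generate, era by era, a collection of **shared** jumps and a collection of **own** jumps for each walker, with the following properties.*

* *The shared jumps satisfy (a)–(e) in every round.*
* *Given all choices in earlier eras, the own jumps of any one walker in an era form the Poisson process of jumps acting on it.*
* *In each era, for every walker except at most one **soloist**, its own jumps are the shared jumps acting on it.*

*Proof.* Call a pair of configurations for successive eras *bad* if, for their union, (a)–(e) fail in one of the $n^2$ rounds centered on their common boundary. By (a), if no successive pair is bad then (a)–(e) hold everywhere for the whole collection.

Call a configuration *safe* if a fresh sample for the next era makes a bad pair with it with probability at most $n^{-5}$. By Lemma 3.2, the empty configuration preceding the first era is safe, and a fresh sample is unsafe with probability at most $n^{-5}$.

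Given a safe configuration, let $B$ be the event that the next one is unsafe or makes a bad pair with it. Its probability $\beta$ is at most $2n^{-5}$. Sample the shared jumps conditionally on $B^c$. Independently, choose at most one soloist, each walker having probability $\beta$. The soloist takes its own jumps from an independent sample conditioned on $B$. Each walker then sees the mixture $(1-\beta)\mathbb P(\cdot\mid B^c)+\beta\,\mathbb P(\cdot\mid B)$, which is the unconditioned law. ∎

*Proof of Theorem 3.1.* We build an array satisfying (∗) for the walkers' own jumps. We start in round $-2W$, and discard the rounds up to $W$ at the end. Free sites, strands and regularity refer to the shared jumps.

For a walker $i$, form the graph of its own jumps together with the shared jumps acting on it. A site of $i$ is **private** if its component in this graph contains a jump from an era in which $i$ is soloist. Elsewhere, own and shared clusters agree. By (a), private sites lie within $O(n\log^2n)$ rounds of such an era. So at most two walkers have private sites in any $W+1$ consecutive rounds.

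Set aside $n-k$ **spare** letters. Among the other $k$ letters choose three disjoint **palettes** of size $C\varepsilon n$, for a large $C=C(\delta)$, and call the rest **ordinary**. Steps 1–3 give each of these $k$ letters one **nominal** site in every round, bijectively. Step 4 repairs the moves that violate avoidance.

*Step 1: strands and private clusters.* Two strands *conflict* if they have runs within $\ell$ rounds of each other, or runs in the same section within $W$ rounds. Color the strands that begin in a given era greedily, in decreasing order of their number of runs, so that conflicting strands get different letters. Use the first two palettes in alternate eras.

A strand with $j$ runs has a component with at least $j-1$ jumps, and $j\le\log^2n+1$. By (d), it conflicts with at most $j\,(O(\varepsilon2^{-j}n)+2\sqrt n)=O(\varepsilon n)$ strands colored before it. So the coloring succeeds. By (a), strands from eras two apart do not conflict.

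When a private cluster begins, give it a letter of the third palette that has not been used at a private site in this or the last $W$ rounds.

*Step 2: homes for palette letters.* Put $\ell'=\lfloor n/(1000\log n)\rfloor$. A site $(i,t)$ is **clear** if the sites $(i+j,t+j)$, for $-3\le j\le\ell'+3$, are free and lie in one section. By (b), each date has at most $2\log n$ jumps. Together with (d), this shows that all but $n/100$ sites of each round are clear.

For each palette letter $u$, cut time into periods of $\ell'$ rounds. Stagger these so that $O(\varepsilon\log n)$ periods begin in each round after the first. For each period give $u$ a **home**: a diagonal segment lasting for that period, starting at a clear site, and disjoint from the other homes. The nominal site of $u$ is on its run when it has one, and at home otherwise.

The *charge* of a home is one plus the number of runs of $u$ that begin in its period. This is $O(\log^2n)$. We choose each home in a section where

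* $u$ has no run or private site within $2W$ rounds of the period;
* $u$ has had no home in the last $W$ rounds; and
* the homes begun in the last $W$ rounds have total charge at most four times the average over sections.

Different strands of $u$ are at least $\ell$ rounds apart, so the first two conditions exclude $O(\varepsilon\log n)$ sections. The third excludes at most a quarter of them. Other homes block $O(\varepsilon n)$ diagonals, so a choice exists. By (e) and the third condition, the homes begun in any section during any $W$ rounds have total charge $O(W)$.

*Step 3: ordinary letters.* Link each remaining site to the next site on its diagonal, if that site is also remaining and lies in the same section. At a regular jump of date $\tau$, exchange two of these links, so that
$$(i_1,\tau-1)\to(i_0-1,\tau),\qquad(i_0-2,\tau-1)\to(i_1+1,\tau).$$
Call $(i_0-1,\tau)$ the **resting site** of the jump. The linked paths are **tracks**.

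A track begins and ends at free sites. It moves to ever larger walkers, except that after crossing $[i_0,i_1]$ on diagonal $c-d$ of a regular jump, it visits the resting site and crosses $[i_0,i_1]$ again on diagonal $c$. This produces exactly the returns required by that jump.

After the first round, a track can begin only at the first walker of a section, or where a palette letter has just left a diagonal. So at most $16\delta\log n$ tracks begin in each round, and $O(W)$ begin in each section during any $W$ rounds.

In the first round, place the ordinary letters on the tracks arbitrarily. In each later round $t$, pair each letter $u$ whose track has just ended with a track $T$ that is beginning. For each pair choose a different ordinary letter $u'$, the *helper*. Move $u'$ to $T$, and let $u$ *settle* on the rest of the helper's track. We require that

* the site of $u'$ in round $t-1$ is clear, and the next $\ell'$ sites on its diagonal belong to no home;
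* $u'$ has not changed track in the last $\ell'$ rounds, and has not been in the section of $T$ in the last $W$ rounds;
* $u$ has not been in the section of $u'$ in the last $W$ rounds; and
* the number of letters that settled in that section in the last $W$ rounds is at most four times the average over sections.

Under these rules a letter changes track at most twice in any $\ell'$ rounds, so it visits $O(\varepsilon\log n)$ sections in $W$ rounds. Also, each section is visited by $O(W)$ ordinary letters in $W$ rounds. Hence the last two conditions leave at least half of the sections, while the first two exclude fewer than $n/10$ letters. So a helper always exists.

*Step 4: repairs.* A *change* is a nominal move of an ordinary letter to another track, or of a palette letter to another home or run. There are at most $50\delta\log n$ changes per round. At least one of the two sites of each change is free; **vacate** such a site. For each private site, in round $t$ say, also vacate the nominal sites of its palette letter in rounds $t-1$, $t$ and $t+1$. These are home sites, hence free. At most $101\delta\log n$ sites are vacated in each round.

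Declare all resting sites **covered**. Go in time order through the vacated sites $(i,t)$ that are neither covered nor private. Fill each by *borrowing* an ordinary letter, and cover the nominal sites of that letter in rounds $t-1$, $t$ and $t+1$. We require that

* these three sites are free, and are not vacated, private or already covered;
* the letter is neither nominal nor already borrowed at walker $i$ within $W$ rounds of $t$; and
* the walker of each of the three sites has had fewer than $\delta\log n$ sites covered by borrowings in the last $2W$ rounds.

These conditions exclude at most $3n/100+O(W)$ letters, so they can be met.

Private sites display the letters assigned in Step 1. The other covered sites are given spare letters greedily, in time order, avoiding those used in the last $k$ moves or by the same walker in the last $W$ rounds. Every remaining site displays its borrowed letter if it was vacated, and its nominal letter otherwise.

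There are enough spare letters. Any $k$ consecutive moves meet at most $\lceil1/\delta\rceil+1$ pairs consisting of a group and a round. By the stratification and (b), they contain at most $(1+4\delta)\log n$ resting sites. They contain at most $606\delta\log n$ other covered sites. By (c) and the last borrowing rule, a walker has at most $3\delta\log n$ covered sites in $W$ rounds. The total is less than $n-k$.

The array is avoiding. Every nominal move that does not go to a larger walker has an undisplayed endpoint, and borrowed and private letters are displayed nowhere else in the same or adjacent rounds.

Property (∗) also holds. Vacated and covered sites are free, so no cluster is damaged. The rules on sections, borrowing and spare letters exclude every repetition within $W$ rounds other than those in a cluster.

Finally, fix deterministic rules for all the choices. The array up to a round in era $b$ then depends only on eras up to $b+2$. By Lemma 3.3, $\xi_t$ is independent of the earlier $\xi_s$ together with the array up to round $t-5n^2$. With (∗), this is $W$-faithfulness. ∎

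## 4 Erasing long memory

**Theorem 4.1.** *Fix small $\delta,\varepsilon>0$. Let $n$ be large, and let $h$ be an even divisor of $n$ with $\delta\log n\le h\le3\delta\log n$. Suppose there is an avoiding array of $k$ words on $[n]$, each $\lfloor\varepsilon n\rfloor$-faithful. Then there is an avoiding array of $k$ words on $[n]$ with at most $13h$ blanks per round and the following property. Given its own past, each walker takes each letter other than its previous entry with probability*
$$q=\frac{1-11h/n}{n-1},$$
*and is blank otherwise.*

We relabel the letters by a slowly changing random permutation, a device that Feldheim [6] used to add a vertex. Round $t$ has a permutation $\gamma_t$ of $[n]$, supported on a set $M_t$. Put $E=n/h$. We use the following independent pieces.

* In an **idle round**, $M_t=\emptyset$.
* In a **stirring round**, $\gamma_t$ is a product of $h/2$ independent random transpositions, and $M_t$ is a uniform $h$-set containing the points sampled for them.
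* A **sweep** lasts $E$ rounds. Its sets $M_t$ form a uniform ordered partition of $[n]$ into $h$-sets, and $\gamma_t$ permutes $M_t$ uniformly.

An **epoch** is $E$ stirring rounds followed by a sweep. With $J=\lfloor\varepsilon h/20\rfloor$, a **block** is an idle round, $4J$ epochs, and another idle round. Its length $L=8JE+2$ satisfies $2L\le\lfloor\varepsilon n\rfloor$.

Run successive blocks independently of the given array $X$. Let $\pi_0$ be uniform and $\pi_t=\gamma_t\pi_{t-1}$. Set $Y^i_t=\pi_t(X^i_t)$, except that $Y_t^i$ is blank if this point lies in $M_t$. Then $Y$ is avoiding and has at most $h$ blanks per round.

To study one walker, fix a word $y$ with no blank in an idle round and no letter immediately repeated. Let the **probe** $p_t$ be $y_t$ if this is a letter (a *fixed* probe), and a uniform point of $M_t$ otherwise (a *random* probe). Within one block, let $\sigma_t$ be the product of the shuffles so far. We say that **card** $u$ lies at the point $\sigma_t(u)$, and write $w_t=\sigma_t^{-1}(p_t)$ for the card found by the probe. Round $t$ **fails** if $y_t\in M_t$ or $w_t=w_{t-1}$.

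Let $P(w,\sigma)$ be the probability that no round of the block fails, the cards found form the word $w$, and $\sigma_L=\sigma$. We write $\|\cdot\|$ for total mass.

**Lemma 4.2.** *Given that no earlier round of the block fails, round $t$ fails with probability at most $9h/n$. In particular, $\|P\|\ge1/n$.*

*Proof.* We have $w_t=w_{t-1}$ exactly when $p_t=\gamma_t(p_{t-1})$. So failure requires $y_t\in M_t$, or $y_t\in M_{t-1}$, or $p_{t-1}\in M_t$. The last is impossible if $p_{t-1}$ is a random probe of the same sweep. It therefore suffices to show that a given point $v$ lies in $M_s$, for $s\in\{t-1,t\}$, with probability at most $3h/n$. Here we condition on no failure before $t$, and on everything outside the sweep or stirring round that contains $s$.

Suppose $v\in M_s$, and conjugate that sweep or stirring round, with its random probes, by a transposition $(v\,v')$. The conditions that might be broken each say that a specified point avoids a set $M_r$, $\{p_r\}$ or $\{\gamma_r^{-1}(p_r)\}$, the last two for random probes. There are $O(1)$ such conditions per round.

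Since $y$ has no immediate repeats, the conditions whose specified point is $v$ exclude at most $h\lceil E/2\rceil+O(E)$ choices of $v'$. Since $v$ lies in only one of the sets $M_r$, the other conditions exclude $O(1)$ choices. So at least $n/3$ choices of $v'$ create no failure before $t$, and they put $v'$ in $M_s$. Hence
$$\tfrac n3\,\mathbb P(v\in M_s)\le\sum_{v'}\mathbb P(v'\in M_s)=h .$$
Finally, $\|P\|\ge(1-9h/n)^L\ge1/n$. ∎

The next lemma says that points which are not probed become uniformly mixed.

**Lemma 4.3.** *Fix $c>0$. Run at least $c\log n$ epochs, with at most one probe per round and all fixed probes in a set $G$ of size at most $n/2$. Then there are data $\mathcal D$ that determine the cards found and the failures, such that the product of the shuffles is $g\sigma^*$, where $\sigma^*$ is determined by $\mathcal D$ and $g\in\mathrm{Sym}(G^c)$. The density $\varphi$ of $g$ given $\mathcal D$, relative to the uniform law, satisfies*
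$$\mathbb E\max|\varphi-1|\le n^{-12}.$$

*Proof.* For one epoch, reveal the stirring rounds, the partition and the probes. Reveal also the preimages, under the sweep, of the points of $G$ and of the sweep's random probes. This determines the cards found. Given these data, the permutation of the epoch is $g_e\tau_e$, where $\tau_e$ is known and $g_e$ is uniform in a Young subgroup of $\mathrm{Sym}(G^c)$ with at most $2E$ orbits. The law of this subgroup is invariant under conjugation by $\mathrm{Sym}(G^c)$.

Generate epoch $e$ as a fresh epoch conjugated by $g_1\cdots g_{e-1}$, which does not change its law. Let $\mathcal D$ consist of the data of the fresh epochs. Then $\mathcal D$ determines all cards found and all failures, and the product after $j$ epochs is $g_1\cdots g_j\,\tau_j\cdots\tau_1$.

Take an irreducible representation of $\mathrm{Sym}(G^c)$, with character $\chi$ and degree $d$. The conditional mean of $g_e$ is an orthogonal projection $\Pi_e$. These projections are independent. By Schur's lemma, $\mathbb E\Pi_e$ is the scalar $a_e=\mathbb E\chi(g_e)/d$. Thus $\mathbb E\|\Pi_1\cdots\Pi_j\|_{\rm HS}^2=d\prod_ea_e$, and Fourier inversion gives
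$$\mathbb E\max|\varphi-1|\le\sum_{\chi\ne1}d^2\prod_ea_e^{1/2}.$$

For the sign character, $a_e=0$. For the others, note that $\mathbb Ez^{\mathrm{fix}(g_e)}\le e^{2Ez}$ for $z\ge1$, and $E=o(n)$. So for any fixed $\theta,A>0$ and large $n$, we have $\mathbb P(\mathrm{fix}(g_e)>\theta n)\le e^{-An}$. Since $|G^c|-1\le d\le n^n$, (F1) now gives $a_e\le d^{-A/\log n}$ for every fixed $A$ and large $n$. Take $A=30/c$ and apply (F2). ∎

What we need, however, is that the *cards* which are not found become uniformly mixed. Let $D_w$ be the set of cards absent from $w$. For a function $p(w,\sigma)$, let $\bar p$ be its average over the coset $\sigma\,\mathrm{Sym}(D_w)$, and let $p^*$ be the maximum of $|p|$ on that coset. Put $\Delta(p)=\|(p-\bar p)^*\|$.

**Lemma 4.4.** *For every $y$, we have $\Delta(P)\le n^{-10}$.*

*Proof.* Divide the block into four quarters of $J$ epochs. We keep a *record*, which includes the cards found and the failures. Call the joint law of the record and $\sigma_t$ **$A$-invariant** if it is unchanged when $\sigma_t$ is multiplied on the left by any element of $\mathrm{Sym}(A^c)$.

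Let $G$ be the set of fixed probes up to the end of the first quarter. By Lemma 4.3, the law at that time is a $G$-invariant law plus an error, and the error is dominated by a $G$-invariant measure of mass $n^{-12}$. Let $p$ be the analogue of $P$ obtained by continuing from an arbitrary $G$-invariant probability law. We show that $\Delta(p)\le n^{-11}$. This also gives $\|p^*\|\le2$, and hence $\Delta(P)\le n^{-11}+4n^{-12}$, as required.

In the second and third quarters, we condition each stirring round with a fixed probe on $y_t\notin M_t$. This only multiplies $p$ by a constant that is at least $1$.

*The exposed set.* During these two quarters we maintain a set $A$, initially $G$, such that the law is $A$-invariant given the history of $A$. The method is that of Broder's marking argument (see [4]).

Invariance survives enlarging $A$. It survives any step whose law is invariant under conjugation by $\mathrm{Sym}(A^c)$ and whose fixed probes lie in $A$. Moreover, suppose we apply a transposition $(v\,v')$ with $v\in A$ and $v'$ uniform on $A^c\cup\{v\}$. Then we may remove $v$ from $A$, because these transpositions are coset representatives for $\mathrm{Sym}(A^c)$ in $\mathrm{Sym}(A^c\cup\{v\})$.

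Before a sweep, add its fixed probes to $A$. Before a stirring round, reveal its probe $p_t$ and add it to $A$. Given $p_t$, the law of the round is a mixture that puts weight at least $1-h/n$ on the following *standard* case. The sampled points are independent and uniform on $[n]\setminus\{p_t\}$, except that for a random probe, one of them, in a uniform position, equals $p_t$.

To check this for a fixed probe, note that a sample with $s$ distinct points, all different from $p_t$, is weighted by $(n-h)/(n-s)\in[1-h/n,1]$. For a random probe, the standard case is the event that $p_t$ is sampled exactly once, which has probability $(1-1/n)^{h-1}$.

In a standard round, go through the transpositions in order. Whenever one that does not involve $p_t$ has first point $v\in A$ and second point in $A^c\cup\{v\}$, remove $v$ from $A$. All the other cases are invariant under conjugation, and we leave $A$ alone. The process $A$ is independent of the sweeps, and at most $L$ points ever enter it.

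*The exposed set is small.* Let $x>0$ be a constant, small in terms of $\varepsilon$ and $\delta$. The *checkpoints* are the ends of the $J$ epochs of the third quarter. Call the block *calm* if $|A|\le xn$ at every checkpoint.

If the block is not calm, then $|A|\ge xn/3$ throughout the $\lfloor xn/2\rfloor$ rounds before some checkpoint. These include at least $xn/5$ stirring rounds. Except with probability $n^{-\Omega(n)}$, at least $xn/10$ of them are standard. Each of their transpositions that does not involve the probe causes a removal with probability at least $x/7$, yet there are at most $L$ removals in all. Since $h\ge\delta\log n$, a binomial tail bound gives
$$\mathbb P(\text{not calm})\le n^{-cn}$$
for some constant $c>0$.

Consider the last $\min(J,\lfloor ch/8\rfloor)$ epochs of the block. They are independent of calmness and contain at most $cn/4$ probes. By Lemma 4.3 with no probes, their product takes each value with probability at most $2/n!$. So the part $p'$ of $p$ that comes from blocks that are not calm satisfies
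$$\Delta(p')\le2\,n!\sum_w\max_\sigma p'(w,\sigma)\le4\,n^{cn/4+1}\,n^{-cn}\le n^{-12}.$$

*Heavy cards.* Add to the record the set of cards lying on $A$ at each checkpoint. Call a card *heavy* if it lies on $A$ at $J/2$ or more checkpoints, and let $H$ be the number of heavy cards. In a calm block, $H\le2xn$.

Suppose a sweep maps a given set $S$ into a given set $A$ of size at most $xn$. Then either it fixes at least half of $S$, or it maps some $S'\subseteq S$ with $|S'|\ge|S|/6$ into $A\setminus S'$. It fixes $j$ given points with probability at most $(e/h)^j$. By conjugation invariance, it maps a given $S'$ into $A\setminus S'$ with probability at most $(2x)^{|S'|}$. So it maps $S$ into $A$ with probability at most $(5x^{1/6})^{|S|}$.

Condition on the stirring rounds and sum over sets of $s$ heavy cards. For $x$ small enough, this gives
$$\mathbb E\big[n^{9H};\,H\ge1,\ \text{calm}\big]\le\sum_{s\ge1}\Big(n^{10}\,2^J(5x^{1/6})^{J/2}\Big)^s\le n^{-14}.\tag{4.1}$$

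*Exchanging cards.* Fix $w$, and write $D=D_w$, so that $|D|\ge n/2$. For a nonnegative nondecreasing function $f$, let $p_f(w,\sigma)$ be the expectation of $f(H)$ on the event that the block is calm, has no failure, and yields $(w,\sigma)$.

For $u,u'\in D$, exchange the cards $u$ and $u'$ from the first checkpoint at which both are off $A$, if there is one. By $A$-invariance, this preserves the joint law of the record and the final permutation. If neither card is heavy, such a checkpoint exists. In that case the exchange preserves $w$, replaces $\sigma$ by $\sigma(u\,u')$, and does not decrease $H$.

Let $T$ be the operator that averages over right multiplication by a random transposition of $D$. Both cards of such a transposition are non-heavy with probability at least $(1-H/|D|)^2\ge e^{-4H/|D|}$. So for $f_j(H)=\mathbf 1_{H\ge1}e^{4jH/|D|}$ we obtain
$$p_{f_{j-1}}\le Tp_{f_j}.$$
Iterate this $2\lceil|D|\log|D|\rceil$ times and apply (F3). The result is $p_{f_0}\le2\bar p_f$, where $f(H)=\mathbf 1_{H\ge1}n^{9H}$.

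Applied to the constant function $1$, the same exchange gives
$$|p_1(w,\sigma(u\,u'))-p_1(w,\sigma)|\le p_{f_0}^*(w,\sigma).$$
Any two elements of a coset differ by at most $n$ transpositions. By (4.1), $\Delta(p_1)\le2n\|p_f\|\le2n^{-13}$. Since $p=p_1+p'$, the proof is complete. ∎

*Proof of Theorem 4.1.* Fix a walker and drop its index. We first show that for every possible past, and every letter $v\neq Y_{t-1}$,
$$\frac{1-10h/n}{n-1}\le\mathbb P(Y_t=v\mid Y_1,\dots,Y_{t-1})\le\frac{1+1/n}{n-1}.\tag{4.2}$$
This is clear for $t=1$.

Let $y$ be a word as above, of length $t\ge2$ and ending in block $B$. For $b<B$, let $P_b$ be the function $P$ for block $b$, and let $R_b=(P_b-\bar P_b)^*$. For the last block, let $P_B(w,\sigma)$ be $1/n!$ times the probability of finding $w$ without failure up to time $t$, and let $R_B=0$. By Lemmas 4.2 and 4.4, $\|R_b\|\le n^{-9}\|P_b\|$.

Write $X^{(b)}$ for the part of $X$ in block $b$. For functions $S_1,\dots,S_B$, define
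$$\Lambda(S_1,\dots,S_B)=\mathbb E\sum_{\rho_0,\dots,\rho_B}\frac1{n!}\prod_bS_b\big(\rho_{b-1}X^{(b)},\,\rho_b\rho_{b-1}^{-1}\big),$$
where the sum is over permutations of $[n]$. If $y$ has $j$ blanks, its probability is $h^j\Lambda(P_1,\dots,P_B)$.

Let $m=\lceil5n^2/L\rceil+2=O(n)$. Suppose that $S_b=P_b$ for $b\le a$, and $S_b\in\{\bar P_b,R_b\}$ for $b>a$. We claim that for $b>a+m$, and for all $b\ge2$ if $a=0$,
$$\Lambda(S_1,\dots,S_b)=\Lambda(S_1,\dots,S_{b-1})\,\|S_b\|\,(n-1)^{-L_b},\tag{4.3}$$
where $L_b$ is the length of $y$ in block $b$.

To see this, let $\theta_a$ be the identity, or a uniform permutation if $a=0$. For $b>a$, let $\theta_b$ be uniform among the permutations that agree with $\theta_{b-1}$ on the letters of $X^{(b)}$. The functions $S_b$ with $b>a$ are constant on cosets. So replacing $X^{(b)}$ by $\theta_{b-1}X^{(b)}$ for all $b>a$ leaves $\Lambda$ unchanged.

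In the new word, beyond block $a+1$, a letter that has appeared in the current or preceding block keeps its name. Any other letter gets a uniform name among those not yet used in these two blocks. By faithfulness, in each block $b$ in the stated range, the new word continues as a simple random walk on $K_n$ given its past.

This walk cannot repeat a letter across the boundary between blocks. That restriction loses no mass of $S_b$, because the two rounds at the boundary are idle and have different fixed probes. Summing over block $b$ proves (4.3).

Now define
$$F_a=\frac{n(n-1)^{t-1}}{\prod_b\|P_b\|}\,\Lambda(P_1,\dots,P_a,\bar P_{a+1},\dots,\bar P_B).$$
The same argument gives $F_0=1$, and we put $F_a=1$ for $a<0$. We prove by induction on $b$ that
$$|F_b-F_{b-1}|\le n^{-8}F_{b-1}.\tag{4.4}$$

The left side is at most the expression for $F_{b-1}$ with $R_b$ in place of $\bar P_b$. Working backwards from block $b-1$, bound each $P$ by $\bar P+R$ and expand. In each term, stop when $m$ consecutive factors $\bar P$ have been chosen, or when the blocks run out.

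At most $m^{s-1}$ terms have $s$ factors $R$. By (4.3), each is at most $n^{-9s}F_a$ for some $a$ with $b-1-sm\le a<b$. By induction, $F_a\le2^sF_{b-1}$. Since $\sum_{s\ge1}m^{s-1}(2n^{-9})^s\le n^{-8}$, we obtain (4.4).

It follows that $F_B=(1+O(n^{-7}))F_{B-m-2}$, and the same holds for the word with its last letter deleted. By (4.3), $F_{B-m-2}$ is the same for the two words. So the conditional probability in (4.2) is $(1+O(n^{-7}))/(n-1)$ times the conditional probability that round $t$ does not fail. Lemma 4.2 now gives (4.2).

It remains to thin $Y$ to an array $Y'$ with exactly the required law. Let $\alpha_t(v)$ be the probability that $Y_t=v$, given this walker's past in $Y'$. If $Y_t=v$, replace it by a blank with probability $1-q/\alpha_t(v)$.

We check inductively that $\alpha_t(v)\ge q$ for $v\ne Y'_{t-1}$. If $Y'_{t-1}$ is a letter, this follows from (4.2). If it is blank, then $Y_{t-1}=v$ has conditional probability at most
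$$\frac{(1+1/n)/(n-1)-q}{1-nq}\le\frac3n,$$
so $\alpha_t(v)\ge(1-3/n)(1-10h/n)/(n-1)\ge q$.

The thinning probabilities are at most $12h/n$. Carry out the thinning in each round by systematic sampling, with fresh randomness. This adds at most $12h$ blanks per round. Given all of $Y$ and all earlier thinning, a walker's chance of being thinned depends only on its own entries. So each word of $Y'$ has the stated law. ∎

## 5 Filling the blanks

**Theorem 5.1.** *Suppose there is an array as in the conclusion of Theorem 4.1, with $n-k=O(\log n)$ and $n$ large. Then there is an avoidance coupling of $k$ walkers on $K_{n+300h}$.*

*Proof.* Put $r=100h$ and $N=n+3r$. Independently of the array, choose $r$-subsets $S_t$ of $[N]$, for $t\ge-5$, each uniform among those disjoint from the preceding three. A vertex is **open** in round $t$ if it lies outside $S_{t-1}\cup S_t\cup S_{t+1}$.

Let $\psi_t$ be a bijection from the letters to the open vertices, uniform at $t=1$. We obtain $\psi_t$ from $\psi_{t-1}$ by moving the letters on $S_{t+1}$ to $S_{t-2}$ by a fresh uniform bijection.

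A walker whose entry in round $t$ is the letter $a$ **proposes** the vertex $\psi_t(a)$. It is **diverted** if its entry is blank or its proposal is rejected. Diverted walkers go to distinct uniformly chosen vertices of $S_t$, and the others go to their proposals. This gives an avoiding array, provided at most $r$ walkers are diverted in each round. Indeed, a vertex is unused in the rounds just before and just after it receives diverted walkers, and it keeps its letter for as long as it stays open.

A walker's *history* consists of its positions $y_1,\dots,y_{t-1}$ and the rounds in which it was diverted. Its last five positions are *recent*. Let $\alpha(v)$ be the probability, given the history, that it proposes $v$ in round $t$. It can neither propose nor be diverted to $y_{t-1}$.

We will reject a proposal $v$ with probability $f(v)$, where the function $f$ depends only on the history and satisfies
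$$0\le f(v)\le\begin{cases}4r/N&\text{if $v$ is recent},\\ r/(2N)&\text{otherwise},\end{cases}\qquad\qquad\sum_v\alpha(v)f(v)=\frac r{3N}.\tag{5.1}$$

If a walker proposes one of its recent vertices, that vertex was unused in one of the last four rounds. So at most $4(N-k)$ walkers do this in any round. With systematic sampling of the rejections, at most $13h+r/2+2\le r$ walkers are diverted.

It remains to choose $f$ so that the next position is uniform on $[N]\setminus\{y_{t-1}\}$. At $t=1$, a constant $f$ gives a uniform position, by symmetry. Suppose that (5.1) has held so far, and let $\rho=r/(3N)+11h/n$, which is less than $r/(2N)$.

Condition on the sets $S$ and on the history before a round $s$. Each vertex is proposed with probability at most $q$, and a blank has probability $11h/n+O(1/n)$. So the law of the proposal is within $O(r/N)$ in total variation of its law given the history alone. By (5.1), diversion has probability $(1+o(1))\rho$. Given diversion, any particular vertex was the proposal with probability $O(1/N)$.

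Every open vertex is proposed with probability $q$, except the one that carries the walker's previous letter. That vertex is the previous proposal, unless the previous proposal lies in $S_{s+1}$, in which case it is uniform on $S_{s-2}$.

Consequently, the probability of step $s$ of the history, as a function of the sets, is a product of three factors:

* a constant;
* the indicator that $y_s\in S_s$ if the walker was diverted, or that $y_s$ is open if not; and
* a factor $1+o(1)$ that depends only on the sets up to $S_{s+1}$.

Now condition on the history before round $t$, and on the sets up to $S_{t-5}$. The law of $S_{t-4},\dots,S_{t+1}$ is then within a factor $1+o(1)$ of the uniform law, subject to disjointness and to $O(1)$ conditions on recent vertices. Under that uniform law, each $S_s$, given the others, is a uniform $r$-set that avoids $O(r)$ specified vertices and may be required to contain $y_s$.

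For $s\in\{t-1,t,t+1\}$, put $b_s(v)=\frac Nr\,\mathbb P(v\in S_s\mid\text{history})$. We conclude that $b_s(v)=1+o(1)$ when $v$ is not recent. For recent $v$ we have $b_s(v)\le1+o(1)$, except possibly when $s=t-1$ and $v=y_{t-1}$.

Let $\iota_f(v)$ be the probability of being diverted to $v$ in round $t$, for a function $f$ satisfying (5.1). For $v\neq y_{t-1}$, the estimates above give
$$\alpha(v)=q\Big(1-\frac rN\sum_sb_s(v)+O(1/N)\Big),\qquad\iota_f(v)=(1+o(1))\,\frac{\rho\,b_t(v)}N .$$

Define $f'$ by
$$\alpha(v)\big(1-f'(v)\big)+\iota_f(v)=\frac1{N-1}\qquad(v\ne y_{t-1}).\tag{5.2}$$
Summing over $v$ shows that $\sum\alpha f'=\sum\alpha f=r/(3N)$. Solving (5.2) gives, for some $\kappa$ not depending on $v$,
$$f'(v)=\kappa+\frac rN\sum_s\big(1-b_s(v)\big)-\rho\big(1-b_t(v)\big)+o(r/N).$$

Up to $o(r/N)$, the difference $f'(v)-\kappa$ is zero when $v$ is not recent, and lies in $[0,3r/N]$ when $v$ is recent. The value of $\sum\alpha f'$ then forces $\kappa=(1+o(1))\,r/(3N)$. So $f'$ satisfies (5.1).

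Thus $f\mapsto f'$ is an affine map of a nonempty compact convex set into itself, and it has a fixed point. For that $f$, equation (5.2) says that the next position is uniform on $[N]\setminus\{y_{t-1}\}$, whatever the history. So every walker performs a simple random walk on $K_N$. ∎

## 6 The maximum number of walkers

**Theorem 6.1.** *The maximum number of walkers in an avoidance coupling on $K_n$ is $n-(1+o(1))\log n$. The same is true on $K_n^*$.*

*Proof.* The upper bound $\lceil n-\log n\rceil$, for both graphs and all $n\ge3$, is [3, Theorem 1.2].

For the lower bound, fix a small $\delta>0$ and let $N$ be large. Put $h=2\lfloor\delta\log N\rfloor$, and let $n$ be the largest multiple of $h$ with $n+300h\le N$. Theorems 3.1, 4.1 and 5.1 give an avoidance coupling on $K_{n+300h}$ of at least $N-(1+2000\delta)\log N$ walkers.

By [6, Theorem 1], an avoidance coupling on a complete graph yields one with the same number of walkers on the next larger complete graph. So we have such a coupling on $K_N$. To pass to $K_N^*$, let all walkers stay in place together, independently with probability $1/N$ in each round, as in [3, Remark 1.4]. Since $\delta$ is arbitrary, the theorem follows. ∎

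In a **1-avoidance coupling** [1], $k$ walkers take turns as usual, each follows an i.i.d. Bernoulli$(p)$ sequence, and no two are ever at $1$ simultaneously.

**Corollary 6.2.** *Let $p_k$ be the supremum of those $p$ for which there is a 1-avoidance coupling of $k$ Bernoulli$(p)$ walkers. Then*
$$1/p_k=k+(1+o(1))\log k .$$

*Proof.* Watching one vertex in an avoidance coupling on $K_n^*$ gives a 1-avoidance coupling with $p=1/n$ [1, Lemma 5.2]. By Theorem 6.1, $1/p_k\le k+(1+o(1))\log k$.

Conversely, every achievable $p$ satisfies $p(1-p\log p)\le1/k$ [3, Theorem 1.1]. Hence $kp_k\to1$, and $1/p_k\ge k+kp_k\log(1/p_k)=k+(1-o(1))\log k$. ∎

## 7 Open Problems

1. **The error term.** Is the least number of vacant vertices $\log n+O(1)$? The shuffling of Section 4 uses far more than a bounded number of extra vertices, so a different way of erasing long memory would be needed.

2. **Markovian couplings.** Our walkers plan polynomially many rounds ahead and remember their whole past. Can a Markovian avoidance coupling leave only $O(\log n)$ vertices vacant?

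3. **Entropy.** The couplings of $(n-1)/2$ walkers in [1] have the entropy of a single walk. How little entropy per round can a coupling with $(1+o(1))\log n$ vacancies have?
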